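\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newcommand{\W}[1]{\langle #1\rangle}
\newcommand{\ov}[1]{\,\overline{#1}\,}

\begin{document}
\title{Words and idempotents in Hecke algebras of type $A$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We use words in the row numbers of a Young diagram $\lambda$ to give short proofs of the theorems of Aiston and Morton on Gyoja's elements $e_\lambda$ in the Hecke algebra. Orthogonality and quasi-idempotence follow by adding up the letters of a word. The eigenvalues $f_\lambda$ of the full curl and $m_\lambda$ of the sum of the Murphy operators both follow from one rule: a letter crosses an antisymmetrised block which already contains it at the cost of a factor $s$.
\end{abstract}

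\section{Introduction}

Gyoja \cite{gyoja} deformed the Young symmetriser of a diagram $\lambda$ to an element $e_\lambda$ of the Hecke algebra $H_n$. These elements supply the patterns through which Homfly polynomials of satellites give the coloured $SU(N)_q$ invariants of knots. Aiston and Morton \cite{AM} proved by skein theory that the $e_\lambda$ are orthogonal quasi-idempotents, and found the scalars by which the full curl and the sum of the Murphy operators act on them. In this paper we reprove all three results, Theorems 4.7, 5.5 and 5.7 of \cite{AM}, as Theorems \ref{main}, \ref{curl} and \ref{murphy}. We assume only basic facts about braids and the standard basis of $H_n$.

The proof of the first result in \cite{AM}, which is followed by Blanchet \cite{blanchet}, adapts the classical one. It needs an induction showing that certain pairs of diagrams admit no separating permutation, a factorisation of the separating permutations for a conjugate pair, and a lift of coset decompositions to braids. We work instead with words, in the permutation module of Dipper and James \cite{DJ1}. This is close to the treatment of tabloids by James \cite{james}, and a single comparison of sums of letters then does the work of both combinatorial lemmas.

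The larger saving is in the eigenvalues. Aiston and Morton remove a cell from $\lambda$ and pull a string through a three-dimensional array of the others, discarding the smoothed braids by means of inseparable subdiagrams. The algebraic approach of Murphy \cite{murphy}, presented in \cite[Theorem 3.32]{mathas}, works modulo an ideal attached to the more dominant diagrams. Jones \cite{jones} finds the scalar for the full twist by taking determinants, which requires the irreducible representations and their classical limits. Our calculation uses one fixed diagram, and no quotient algebra or representation theory. The string of the cell $(k,l)$ goes out and back across the $l-1$ earlier columns, gaining $s$ at each passage, and across the $k-1$ strings above it in its own column, gaining $-s^{-1}$ at each. The product is $s^{2(l-k)}$.

This eigenvector property, Proposition \ref{eigen}, goes back to Dipper and James \cite{DJ2}. What we offer is its direct derivation from Lemma \ref{pass}. That lemma is suggested by the behaviour of the quantum determinant, as explained in Sect.~\ref{quantum}.

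\section{The Hecke algebra}\label{hecke}

Put $\Lambda=\mathbb Z[s^{\pm1}]$ and $z=s-s^{-1}$. The Hecke algebra $H_n$ is the quotient of the $\Lambda$-algebra of the $n$-string braid group by the relations
\[
\sigma_i^2=1+z\sigma_i .
\]
In a product of braids the left factor is drawn on top. The skein of \cite{AM} has two further invertible scalars $x$ and $v$. Its elementary braid is our $x\sigma_i$, and a positive curl in one string contributes $xv^{-1}$. The elements $a_k$, $b_k$ and $e_\lambda$ below agree with those of \cite{AM} under this substitution. Identities proved over $\Lambda$ survive any change of scalars, so nothing is lost by working there.

A {\it positive permutation braid\/} is a positive braid in which no two strings cross twice. There is exactly one, $\omega_\pi$, for each $\pi\in S_n$ \cite{EM}, and these form a basis of $H_n$ \cite{MT}. Write $l(\pi)$ for the number of crossings of $\omega_\pi$. The row and column {\it boxes\/} on $k$ adjacent strings are
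\[
a_k=\sum_{\pi\in S_k}s^{l(\pi)}\omega_\pi,\qquad
b_k=\sum_{\pi\in S_k}(-s)^{-l(\pi)}\omega_\pi .
\]
Reading braid words backwards defines an antiautomorphism $h\mapsto h^*$ of $H_n$. It sends $\omega_\pi$ to $\omega_{\pi^{-1}}$, and so fixes both boxes.

As in \cite{nato}, for $i<k$ the braids in these sums fall into pairs $\omega,\sigma_i\omega$, where the strings starting at $i$ and $i+1$ do not cross in $\omega$. Hence $1+s\sigma_i$ is a left factor of $a_k$, and $1-s^{-1}\sigma_i$ is a left factor of $b_k$. By reversal they are also right factors, and the quadratic relation gives
\begin{equation}\label{absorb}
a_k\sigma_i=s\,a_k,\qquad \sigma_ib_k=b_k\sigma_i=-s^{-1}b_k .
\end{equation}

\section{Young diagrams and words}

Let $\lambda$ be a Young diagram with $n$ cells, with row lengths $\lambda_1\ge\lambda_2\ge\cdots$ and column lengths $\lambda_1^\vee\ge\lambda_2^\vee\ge\cdots\ge\lambda_m^\vee$. The cell $(k,l)$ lies in row $k$ and column $l$. Define $A_\lambda\in H_n$ by placing the boxes $a_{\lambda_1},a_{\lambda_2},\ldots$ side by side, and $B_\lambda$ by doing the same with $b_{\lambda_1^\vee},b_{\lambda_2^\vee},\ldots$. We call the sets of positions covered by the boxes of $B_\lambda$ its {\it blocks}.

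A {\it $\lambda$-word\/} is a sequence of $n$ positive integers in which each letter $k$ occurs $\lambda_k$ times. Give the label $k$ to the strings leaving the $k$th box of $A_\lambda$. For a $\lambda$-word $u$, let $\omega_u$ be the positive permutation braid in which the labels read $u$ along the bottom and strings with equal labels do not cross. Set
\[
\W{u}=A_\lambda\omega_u .
\]
The following rules are those of \cite{DJ1}.

\begin{lemma}\label{rules}
If the letters in positions $i$ and $i+1$ are $p$ and $q$, then
\[
\W{\cdots pq\cdots}\,\sigma_i=
\begin{cases}
\W{\cdots qp\cdots}&\text{if }p<q,\\
s\,\W{\cdots pq\cdots}&\text{if }p=q,\\
\W{\cdots qp\cdots}+z\,\W{\cdots pq\cdots}&\text{if }p>q.
\end{cases}
\]
The elements $\W{u}$ span $A_\lambda H_n$.
\end{lemma}

\begin{proof}
Let $u=\cdots pq\cdots$. If $p\le q$ the two strings do not cross in $\omega_u$, so $\omega_u\sigma_i$ is a positive permutation braid. For $p<q$ it is the braid of the word $\cdots qp\cdots$. For $p=q$ the two strings start at adjacent points $j,j+1$ of one box. Then $\omega_u\sigma_i=\sigma_j\omega_u$, both being positive permutation braids with the same permutation, and (\ref{absorb}) applies. The third rule is the first multiplied by $\sigma_i$.

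The span of the $\W{u}$ is thus a right ideal. It contains $A_\lambda$, which comes from the non-decreasing word.
\end{proof}

A bar over a segment $w$ of a word, as in $\W{\cdots\ov{w}\cdots}$, will mean that $\W{\cdots w\cdots}$ is multiplied on the right by the column box on the positions of $w$. Boxes on disjoint positions commute, so several disjoint segments may be barred.

\begin{lemma}\label{bar}
Let $w'$ be the non-decreasing rearrangement of $w$, and $d$ the number of inversions of $w$. Then
\[
\W{\cdots\ov{w}\cdots}=(-s)^{-d}\W{\cdots\ov{w'}\cdots},
\]
and this is zero if $w$ has a repeated letter.
\end{lemma}

\begin{proof}
Let $b$ be the box. For adjacent letters $p<q$ under the bar,
\[
\W{\cdots qp\cdots}b=\W{\cdots pq\cdots}\sigma_ib=-s^{-1}\W{\cdots pq\cdots}b,
\]
and $d$ such exchanges sort $w$. If a letter is repeated, two copies are adjacent in $w'$. Now $\W{\cdots pp\cdots}(1-s^{-1}\sigma_i)=0$, and $1-s^{-1}\sigma_i$ is a left factor of $b$.
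\end{proof}

\section{Idempotents}

Write $c_l=12\cdots\lambda_l^\vee$ for the list of row numbers in column $l$, and let $u_\lambda$ be the $\lambda$-word $c_1c_2\cdots c_m$. Its braid, which we abbreviate to $\omega_\lambda$, takes the cells listed by rows to the cells listed by columns. Define
\[
Y_\lambda=A_\lambda\omega_\lambda B_\lambda=\W{\ov{c_1}\ov{c_2}\cdots\ov{c_m}},
\qquad e_\lambda=Y_\lambda\omega_\lambda^{-1}.
\]
In the notation of \cite{AM} this is $e_\lambda=E_\lambda(a)\omega_{\pi_\lambda}E_{\lambda^\vee}(b)\omega_{\pi_\lambda}^{-1}$. For example, $\nu=(4,2,1)$ has $Y_\nu=\W{\ov{123}\ov{12}\ov{1}\ov{1}}$.

The letters of any $\lambda$-word add up to $N(\lambda)=\sum_k k\lambda_k$.

\begin{lemma}\label{sum}
Let $\lambda$ and $\mu$ have $n$ cells.

{\rm(a)} $A_\lambda H_nB_\lambda=\Lambda Y_\lambda$.

{\rm(b)} If $\lambda\ne\mu$ and $N(\lambda)\le N(\mu)$, then $A_\lambda H_nB_\mu=0=B_\mu H_nA_\lambda$.
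\end{lemma}

\begin{proof}
By Lemmas \ref{rules} and \ref{bar}, $A_\lambda H_nB_\mu$ is spanned by the $\W{u}B_\mu$ for which the $\lambda$-word $u$ increases strictly in each block of $B_\mu$. Each letter of such a word is at least the letter of $u_\mu$ in the same position. If $N(\lambda)\le N(\mu)$, adding up the letters forces $u=u_\mu$, and hence $\lambda=\mu$. This proves (a) and the first equation of (b). Reversal gives the second.
\end{proof}

\begin{theorem}\label{main}
Let $\lambda$ and $\mu$ have $n$ cells. Then $e_\lambda e_\mu=0$ if $\lambda\ne\mu$, and $e_\lambda^2=\alpha_\lambda e_\lambda$ for some $\alpha_\lambda\in\Lambda$.
\end{theorem}

\begin{proof}
The product $e_\lambda e_\mu$ lies both in $(A_\lambda H_nB_\mu)H_n$ and in $H_n(B_\lambda H_nA_\mu)H_n$. For $\lambda\neq\mu$ one of these is zero, by Lemma \ref{sum}(b). Also $e_\lambda^2\omega_\lambda$ lies in $A_\lambda H_nB_\lambda=\Lambda\,e_\lambda\omega_\lambda$, by Lemma \ref{sum}(a).
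\end{proof}

A classical argument shows that $\alpha_\lambda\ne0$. At $s=1$ the element $e_\lambda$ is the Young symmetriser, in which the identity has coefficient $1$. Multiplication by it on $\mathbb QS_n$ has trace $n!$, so its square is not zero. The hook formula for $\alpha_\lambda$, which \cite{AM} quotes from \cite{aiston}, is not needed here.

\section{The full curl and the Murphy operators}

We first move one string across one column box. The braid $g=\sigma_{j-1}\cdots\sigma_i$ carries the string in position $j$ to position $i$, and $g^*$ carries it back.

\begin{lemma}\label{pass}
Suppose that a segment $w$ and a letter $p$ together fill the positions $i,\ldots,j$, and that $p$ also occurs in $w$. Then
\[
\W{\cdots\ov{w}p\cdots}\,g=s\,\W{\cdots p\ov{w}\cdots},\qquad
\W{\cdots p\ov{w}\cdots}\,g^*=s\,\W{\cdots\ov{w}p\cdots}.
\]
Segments outside these positions may also be barred.
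\end{lemma}

\begin{proof}
Boxes outside the positions $i,\ldots,j$ commute with $g$ and $g^*$, and can be ignored. By Lemma \ref{bar} we may assume that $w$ has distinct letters. We may also rearrange $w$, since this multiplies both sides by the same unit.

For the first equation, arrange that $w$ ends in $p$. The box slides through $g$, because $\sigma_tg=g\sigma_{t+1}$ for $i\le t\le j-2$. The left side is therefore $\W{\cdots wp\cdots}\,g\,b$, where $b$ is the box on positions $i+1,\ldots,j$. Apply the crossings of $g$ in turn, using Lemma \ref{rules}.

The first crossing meets $pp$. It gives the factor $s$, and leaves one $p$ permanently in position $j$. Each later crossing moves the other $p$ one place to the left, and may produce an extra term, with coefficient $z$, in which that $p$ stays where it was. In an extra term both copies of $p$ lie under $b$, to the right of all the remaining crossings, so the term vanishes by Lemma \ref{bar}. What survives is $s\,\W{\cdots pw\cdots}\,b$, as required.

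For the second equation, arrange that $w$ begins with $p$, and use the same argument with left and right interchanged.
\end{proof}

Let $T_j=\sigma_{j-1}\cdots\sigma_1\sigma_1\cdots\sigma_{j-1}$ be the braid in which string $j$ encircles the strings to its left. Thus $T_1=1$ and $T_{j+1}=\sigma_jT_j\sigma_j$.

\begin{prop}\label{eigen}
If $j$ is the $k$th position in the $l$th block of $B_\lambda$, then
\[
Y_\lambda T_j=s^{2(l-k)}Y_\lambda .
\]
\end{prop}

\begin{proof}
Take $k=1$ first, and expand the boxes on blocks $l,\ldots,m$ by Lemma \ref{rules}. This rearranges letters only within those blocks, so $Y_\lambda$ is a linear combination of elements
\[
\W{\ov{c_1}\cdots\ov{c_{l-1}}p\cdots}
\]
with $p$ a letter of $c_l$. Since the columns of $\lambda$ weakly decrease in length, $p$ occurs in each of $c_1,\ldots,c_{l-1}$. The first half of $T_j$ takes $p$ across these $l-1$ bars, and the second half brings it back. By Lemma \ref{pass}, each of the elements is multiplied by $s^{2(l-1)}$.

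For $k>1$ we have $T_j=\sigma_{j-1}T_{j-1}\sigma_{j-1}$, and $Y_\lambda\sigma_{j-1}=-s^{-1}Y_\lambda$ by (\ref{absorb}). Each step along the block thus multiplies the eigenvalue by $s^{-2}$.
\end{proof}

For $\nu=(4,2,1)$ and $j=7$, the outward journey reads
\[
\W{\ov{123}\ov{12}\ov{1}1}\mapsto
s\W{\ov{123}\ov{12}1\ov{1}}\mapsto
s^2\W{\ov{123}1\ov{12}\ov{1}}\mapsto
s^3\W{1\ov{123}\ov{12}\ov{1}},
\]
and the return brings the factor to $s^6$.

The product $T_1\cdots T_n$ is the full twist, which is central in the braid group and has $n(n-1)$ crossings. The {\it full curl\/} $F_n$ of \cite{AM} is the full twist with one positive curl in each string. With the conventions of Sect.~\ref{hecke}, it is $F_n=x^{n^2}v^{-n}T_1\cdots T_n$.

\begin{theorem}\label{curl}
If $\lambda$ has $n$ cells then $F_ne_\lambda=f_\lambda e_\lambda$, where
\[
f_\lambda=x^{n^2}v^{-n}s^{n_\lambda},\qquad n_\lambda=\sum_{(k,l)\in\lambda}2(l-k).
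\]
\end{theorem}

\begin{proof}
Since $F_n$ is central, $F_ne_\lambda=Y_\lambda F_n\omega_\lambda^{-1}$. Now multiply together the eigenvalues in Proposition \ref{eigen}.
\end{proof}

The {\it Murphy operators\/} are $M(j)=\sum_{i<j}\omega_{(i\,j)}$, and we write $M=\sum_jM(j)$. They satisfy $M(1)=0$ and $M(j+1)=\sigma_j+\sigma_jM(j)\sigma_j$. Comparison with the recursion for $T_j$ gives the relation $T_j=1+zM(j)$, noted by Ram (see \cite{morton}). The last assertion of the next theorem, and the argument for it, are due to Katriel, Abdesselam and Chakrabarti \cite{KAC}.

\begin{theorem}\label{murphy}
The element $M$ is central in $H_n$. If $\lambda$ has $n$ cells then $Me_\lambda=m_\lambda e_\lambda$, where
\[
m_\lambda=\sum_{(k,l)\in\lambda}\frac{s^{2(l-k)}-1}{s-s^{-1}} .
\]
Moreover $m_\lambda$ and $n$ determine $\lambda$.
\end{theorem}

\begin{proof}
The braid $\sigma_i$ commutes with $T_j$ for $j\ne i,i+1$. It also commutes with $T_i+T_{i+1}$, since both products equal $\sigma_iT_i+T_i\sigma_i+zT_{i+1}$. So $\sum_jT_j=n+zM$ is central, and Proposition \ref{eigen} gives
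\[
(n+zM)e_\lambda=Y_\lambda\Big(\sum_jT_j\Big)\omega_\lambda^{-1}
=\sum_{(k,l)\in\lambda}s^{2(l-k)}\,e_\lambda .
\]
As $H_n$ is free over $\Lambda$ we may cancel $z$, and the first two assertions follow. The coefficients of the Laurent polynomial $n+zm_\lambda$ count the cells of $\lambda$ on each diagonal. Those cells form an initial segment of the diagonal, so $\lambda$ is determined.
\end{proof}

\section{Connections with quantum groups}\label{quantum}

We end by indicating where Lemma \ref{pass} comes from. Nothing in this section is used in the proofs.

The rules of Lemma \ref{rules} describe Jimbo's action \cite{jimbo} of $H_n$ on a weight space of $V^{\otimes n}$, where $V$ is the fundamental $SU(N)_q$--module. A barred segment is a quantum exterior product, and $Y_\lambda$ corresponds to a highest weight vector of weight $\lambda$. The substitution $x=s^{-1/N}$, $v=s^{-N}$ in Theorem \ref{curl} gives the framing factor $s^{Nn-n^2/N+n_\lambda}$ of the irreducible module with this highest weight.

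The top exterior power of $V$ is one-dimensional, and braids with $V$ by a scalar. This is the familiar centrality of the quantum determinant \cite{FRT}. Blanchet \cite[Sect.~2]{blanchet} obtains a skein form of it as a consequence of the eigenvalue formula of \cite{AM}. Our argument runs in the opposite direction. Column $l$ and all later columns use only the letters $1,\ldots,\lambda_l^\vee$, so column $l$ behaves as a quantum determinant towards every string on its right.

\end{document}
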